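\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\pdim}{\mathrm{pdim}}
\newcommand{\updim}{\underline{\mathrm{pdim}}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{nota}{Notations}

\begin{document}

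\title{A smoothness criterion and a dimension formula\\ for Hopf-Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be any Hopf algebra and let $B\subset A$ be an $H$-Galois extension with $B$ homologically smooth and $\tor^B_{>0}(A,A)=0$. We give a necessary and sufficient condition for $A$ to be homologically smooth, and we compute its cohomological dimension. In particular $\cd(A)=\cd(B)+\cd(H)$ when the extension is faithfully flat and $\cd(H)$ is finite, which answers a question of Le Clainche. Counterexamples show that neither the $\tor$ condition nor, for this equality, faithful flatness can be omitted.
\end{abstract}

\section{Introduction}

An algebra $A$ is homologically smooth when the bimodule $A$ has a finite resolution by finitely generated projective bimodules. The projective dimension of this bimodule is the cohomological dimension $\cd(A)$. In this paper we determine when a Hopf-Galois extension of a homologically smooth algebra is again homologically smooth, and what its dimension is.

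Let $H$ be a Hopf algebra and let $A$ be a right $H$-comodule algebra with subalgebra of coinvariants $B$. Following \cite{KT81}, one calls $B\subset A$ an $H$-Galois extension when the canonical map $A\otimes_BA\to A\otimes H$ is bijective. Le Clainche \cite[Theorem 1.1]{LC1} proved that $A$ is homologically smooth whenever $B$ and $H$ are, provided that the antipode is bijective and that $A$ is faithfully flat over $B$ on both sides. He also proved that $\cd(A)\leq\cd(B)+\cd(H)$, and left open whether equality holds \cite[Remark 4.2]{LC1}.

Smoothness of $H$ is not necessary for that of $A$, and the latter cannot be decided from $B$ and $H$ alone (Example \ref{ex:charp}). The missing information is contained in a complex of right $H$-modules $\CC(A)$, defined in Section \ref{sec:HG}, whose cohomology under the hypotheses below is the Hochschild cohomology $\HH^\bullet(B,A)$. We also use the following analogue of Ikenaga's generalized cohomological dimension of a group \cite{Ike}:
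\[\ucd(H)=\sup\{n,~\ext^n_H(k_\varepsilon,L)\neq0\text{ for some free $H$-module }L\}.\]
Our main theorem makes no assumption on the antipode.

\begin{thm}\label{thm:main}
Let $H$ be a Hopf algebra and let $B\subset A$ be an $H$-Galois extension. Assume that $B$ is homologically smooth and that $\tor_i^B(A,A)=0$ for all $i\geq1$. Put $d=\pdim_{A^e}(A\otimes_BA)$.
\begin{enumerate}[label=(\roman*)]
\item The algebra $A$ is homologically smooth if and only if the $H$-module $k_\varepsilon$ is of type $FP_\infty$ and $\pdim_H\CC(A)$ is finite.
\item The algebra $H$ is homologically smooth if and only if $A$ is homologically smooth and $\cd(H)$ is finite.
\item We have, in $\mathbb N\cup\{\infty\}$,
\[\cd(A)=d+\pdim_H\CC(A).\]
The first summand is at most $\cd(B)$, and equals $\cd(B)$ if $A$ is faithfully flat as a left and as a right $B$-module. The second summand is either $\ucd(H)$ or $\infty$, and equals $\cd(H)$ if $\cd(H)$ is finite.
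\end{enumerate}
In particular, if $A$ is faithfully flat over $B$ on both sides and $\cd(H)$ is finite, then
\[\cd(A)=\cd(B)+\cd(H).\]
\end{thm}

The $\tor$ condition holds as soon as $A$ is flat over $B$ on one side, and it also holds for some extensions that are flat on neither side (Example \ref{ex:P1}). Our second result shows that the remaining hypotheses cannot be discarded.

\begin{thm}\label{thm:sharp}
Over any field there are $H$-Galois extensions $B\subset A$, with $H$ commutative and with $B$ and $H$ homologically smooth, of each of the following two kinds:
\begin{enumerate}[label=(\roman*)]
\item $A$ is not homologically smooth;
\item $A$ is flat over $B$ on both sides and $\cd(A)<\cd(B)+\cd(H)$.
\end{enumerate}
\end{thm}

Several cases of the dimension formula were known. For homologically smooth $H$, Galois objects ($B=k$) and smash products were treated by Yu \cite{Yu} and Le Meur \cite{LM}, and exact sequences of Hopf algebras by Le Clainche \cite{LC2}. Zhu \cite{Zhu} proved that a faithfully flat extension is twisted Calabi-Yau of dimension $\cd(B)+\cd(H)$ when both $B$ and $H$ are twisted Calabi-Yau. For Galois objects, Ren and Zhu \cite{RZ} identified the Gorenstein dimension of the bimodule $A$ with the Gorenstein global dimension of $H$ when the antipode is bijective, and Bichon \cite[Theorem 3.2]{Bic} proved that $\cd(A)=\cd(H)$ whenever $\cd(H)$ is finite. The paper \cite{RZ} also contains an additivity formula for Gorenstein dimensions in normal extensions of Hopf algebras. Theorem \ref{thm:main} allows any homologically smooth base, requires no duality, and covers Hopf algebras of infinite cohomological dimension.

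The proof rests on two tools.
\begin{enumerate}
\item The first is the adjunction between $H$-modules and $A$-bimodules that underlies Stefan's spectral sequence \cite{Ste}. We use it in the form given in \cite[Section 2]{Zhu} for flat extensions and in \cite{Bic} for Galois objects. The ascent of smoothness from $B$ and $H$ to $A$ follows quickly from it. Our main contributions are the converse statements, the dimension formula and the counterexamples.
\item The second is a Hopf module structure on $\HH^\bullet(B,A^e)$. Zhu \cite{Zhu} found such a structure in his study of faithfully flat extensions with bijective antipode, and we construct one without these assumptions. We then test top cohomology on free modules, as in Fel'dman's theorem for groups \cite{Fel} and in \cite{Bic}.
\end{enumerate}

Section \ref{sec:prelim} collects the homological facts that we need. Section \ref{sec:HG} introduces the adjunction and the complex $\CC(A)$. Theorem \ref{thm:main} is proved in Section \ref{sec:smooth}, and Section \ref{sec:ex} contains the proof of Theorem \ref{thm:sharp} and further examples.

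\begin{nota}
We fix a field $k$. Algebras are unital and nonzero, and $A$-bimodules are viewed as left modules over $A^e=A\otimes A^{op}$. The structure maps of a Hopf algebra $H$ are $\Delta$, $\varepsilon$ and $S$. We write $h_{(1)}\otimes h_{(2)}$ for $\Delta(h)$ and $y_{(0)}\otimes y_{(1)}$ for a coaction. All $H$-modules and $H$-comodules are \emph{right} ones, $\ext_H$ is computed in right modules, and $k_\varepsilon$ is the trivial module. The Hopf algebra acts diagonally on tensor products of $H$-modules. Complexes are indexed cohomologically, except for projective resolutions.
\end{nota}

\section{Homological preliminaries}\label{sec:prelim}

In this section $R$ is an algebra. We need projective dimensions of complexes as well as of modules. For complexes, $\ext_R^n(V,N)$ means the space of morphisms $V\to N[n]$ in the derived category; see \cite[Chapter 10]{Wei}.

\begin{defi}
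For a complex $V$ of $R$-modules with bounded cohomology, put
\begin{align*}
\pdim_R(V)&=\sup\{n\in\mathbb Z,~\ext^n_R(V,N)\neq0\text{ for some module }N\},\\
\updim_R(V)&=\sup\{n\in\mathbb Z,~\ext^n_R(V,L)\neq0\text{ for some free module }L\},
\end{align*}
with $\sup\emptyset=-\infty$.
\end{defi}

We have $\pdim_R(V)<\infty$ exactly when $V$ is isomorphic, in the derived category, to a bounded complex of projective modules. This property passes to shifts, cones and direct summands.

\begin{lem}\label{lem:free}
If $\pdim_R(V)<\infty$, then $\pdim_R(V)=\updim_R(V)$.
\end{lem}

\begin{proof}
We may assume that $n=\pdim_R(V)$ is an integer. The functor $\ext^n_R(V,-)$ on modules is then nonzero and right exact, and every module is a quotient of a free one.
\end{proof}

\begin{defi}
Let $0\leq n\leq\infty$. A module is \textit{of type $FP_n$} if it has a projective resolution whose terms of degree at most $n$ are finitely generated. It is \textit{of type $FP$} if it has a finite resolution by finitely generated projective modules.
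\end{defi}

The following facts are classical; see \cite[Section 1]{Bie} and \cite[Chapter VIII]{Bro}.

\begin{prop}\label{prop:FP}
Let $M$ be an $R$-module.
\begin{enumerate}[label=(\roman*)]
\item $M$ is of type $FP_\infty$ if and only if it is of type $FP_n$ for every finite $n$. It is of type $FP$ if and only if it is of type $FP_\infty$ and $\pdim_R(M)<\infty$.
\item Let $0\to M'\to M\to M''\to0$ be exact, with $M$ of type $FP_\infty$, and let $n\geq1$. Then $M''$ is of type $FP_n$ if and only if $M'$ is of type $FP_{n-1}$.
\item If $M$ is of type $FP_\infty$, the functors $\ext^n_R(M,-)$ commute with direct sums.
\end{enumerate}
\end{prop}

By Lemma \ref{lem:free} and (iii), a nonzero module $M$ of type $FP$ satisfies
\begin{equation}\label{eq:top}
\ext_R^{n}(M,R)\neq0\qquad\text{for }n=\pdim_R(M).
\end{equation}

In this terminology, $\cd(A)=\pdim_{A^e}(A)$, $\HH^\bullet(A,M)=\ext^\bullet_{A^e}(A,M)$, and $A$ is homologically smooth when it is of type $FP$ over $A^e$. For a Hopf algebra we have $\ucd(H)=\updim_H(k_\varepsilon)$, and the trivial module also controls the other invariants.

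\begin{thm}[{\cite[Appendix]{WYZ}}]\label{thm:Hopf}
For any Hopf algebra $H$ we have $\cd(H)=\pdim_H(k_\varepsilon)$, and $H$ is homologically smooth if and only if $k_\varepsilon$ is of type $FP$.
\end{thm}

\section{Hopf-Galois extensions}\label{sec:HG}

\subsection{Definitions and first properties}

Let $H$ be a Hopf algebra and let $A$ be an $H$-comodule algebra. Put
\[B=A^{\mathrm{co}H}=\{a\in A,~a_{(0)}\otimes a_{(1)}=a\otimes1\}.\]

\begin{defi}
The extension $B\subset A$ is \textit{$H$-Galois} if the map
\[\beta:A\otimes_BA\longrightarrow A\otimes H,\qquad a\otimes_Ba'\longmapsto aa'_{(0)}\otimes a'_{(1)}\]
is bijective. We call it \textit{$\tor$-independent} if $\tor_i^B(A,A)=0$ for all $i\geq1$.
\end{defi}

The hypotheses on $B$ in Theorem \ref{thm:main} are used only through the next result.

\begin{prop}\label{prop:base}
Assume that $B\subset A$ is $\tor$-independent.
\begin{enumerate}[label=(\roman*)]
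\item For any $A$-bimodule $M$ we have $\ext^\bullet_{A^e}(A\otimes_BA,M)\simeq\HH^\bullet(B,M)$.
\item If $B$ is homologically smooth, then the $A$-bimodule $A\otimes_BA$ is of type $FP$ and $\pdim_{A^e}(A\otimes_BA)\leq\cd(B)$. Equality holds if $A$ is faithfully flat over $B$ on both sides.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P_\bullet\to B$ be a resolution by projective $B$-bimodules. It splits as a complex of right $B$-modules, so $P_\bullet\otimes_BA\to A$ is a resolution, and its terms are projective left $B$-modules. The homology of $A\otimes_BP_\bullet\otimes_BA$ is therefore $\tor^B_\bullet(A,A)$. Hence this complex is a resolution of $A\otimes_BA$ by projective $A$-bimodules, and (i) follows by adjunction.

If $B$ is homologically smooth, we can take $P_\bullet$ finitely generated and of length $c=\cd(B)$. This gives the first assertion of (ii). The right $B^e$-module $U=\HH^c(B,B^e)$ is nonzero by \eqref{eq:top}. As the $P_i$ are finitely generated projective and $c$ is the top degree, we have
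\[\HH^c(B,A^e)\simeq U\otimes_{B^e}A^e\simeq A\otimes_BU\otimes_BA.\]
This space is nonzero if $A$ is faithfully flat on both sides, and we conclude by (i).
\end{proof}

\subsection{The complex behind the Stefan spectral sequence}

Here $A$ is any $H$-comodule algebra. Given an $A$-bimodule $M$ and an $H$-module $V$, let $M\odot V$ be the space $M\otimes V$ with the bimodule structure
\[a(m\otimes v)a'=ama'_{(0)}\otimes va'_{(1)}.\]
This construction is exact in each variable, and we have $M\odot k_\varepsilon=M$ and $(M\odot V)\odot W=M\odot(V\otimes W)$. Put
\[F(V)=A\odot V,\qquad X=F(H).\]
The functor $F$ is exact, commutes with direct sums, and sends $k_\varepsilon$ to $A$. For an $H$-Galois extension, $\beta$ is an isomorphism of bimodules $A\otimes_BA\simeq X$.

The maps $\lambda_h(a\otimes g)=a\otimes hg$ define a left action of $H$ on $X$ by bimodule endomorphisms, and $F(V)\simeq V\otimes_HX$. So $F$ has the right adjoint
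\[G(M)=\Hom_{A^e}(X,M),\qquad f\cdot h=f\circ\lambda_h.\]
In the Galois case, $G(M)$ is the centralizer $M^B$ with the Miyashita-Ulbrich action used in \cite{Ste}.

\begin{defi}
For an $A$-bimodule $M$ with injective resolution $M\to I^\bullet$, we put $\CC(M)=G(I^\bullet)$, viewed in the derived category of $H$-modules. Its cohomology modules are
\[E^q(M)=\ext^q_{A^e}(X,M),\qquad\xi\cdot h=\xi\circ\lambda_h.\]
\end{defi}

Thus $\CC$ is the right derived functor of $G$, and it sends short exact sequences to distinguished triangles. For a $\tor$-independent $H$-Galois extension we have $E^q(M)\simeq\HH^q(B,M)$, by Proposition \ref{prop:base}.

Since $F$ is exact, $G$ preserves injective objects. For every bounded complex $V$ of $H$-modules, the adjunction therefore gives
\begin{equation}\label{eq:adj}
\ext^n_{A^e}(F(V),M)\simeq\ext^n_H(V,\CC(M)).
\end{equation}
For $V=k_\varepsilon$ and a flat Galois extension, this is the derived form of Stefan's spectral sequence stated in \cite[Section 2]{Zhu}.

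\section{Smoothness and dimension of Hopf-Galois extensions}\label{sec:smooth}

Until the proof of Theorem \ref{thm:main}, $A$ is an $H$-comodule algebra, not necessarily Galois, and we only impose finiteness conditions on the bimodule $X$. The first step is a freeness result.

\begin{prop}\label{prop:hopfmod}
Assume that $X$ is of type $FP_\infty$. Then $E^q(L)$ is a free $H$-module for every free $A$-bimodule $L$ and every $q\geq0$.
\end{prop}

\begin{proof}
Call a bimodule $Y$ \emph{equivariant} if it is endowed with an $H$-comodule structure $\delta:Y\to Y\odot H$ that is a bimodule map. Explicitly,
\[\delta(aya')=ay_{(0)}a'_{(0)}\otimes y_{(1)}a'_{(1)}.\]
The kernel of a colinear bimodule map between equivariant bimodules is equivariant. The bimodule $X$ is equivariant for $\delta=\id\otimes\Delta$. For any comodule $D$, the free bimodule $A\otimes D\otimes A$ is equivariant for
\[\delta(a\otimes e\otimes a')=a\otimes e_{(0)}\otimes a'_{(0)}\otimes e_{(1)}a'_{(1)}.\]
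In particular, taking $D$ trivial, we may regard $L$ as equivariant.

\emph{Step 1: an equivariant resolution.} Let $Y$ be equivariant and of type $FP_\infty$ as a bimodule. A finite set of generators lies in a finite-dimensional subcomodule $D$. The natural map $A\otimes D\otimes A\to Y$ is surjective and colinear, and its kernel is equivariant and of type $FP_\infty$ by Proposition \ref{prop:FP}. Iterating, we obtain a resolution $Q_\bullet\to X$ with colinear maps, where $Q_i=A\otimes D_i\otimes A$ and each $D_i$ is a finite-dimensional comodule.

\emph{Step 2: a comparison map.} Let $W$ be an $H$-module. For $w\in W$ and $Y$ equivariant, the map
\[\delta_w:Y\to Y\odot W,\qquad y\mapsto y_{(0)}\otimes wy_{(1)}\]
is a bimodule map, and it commutes with colinear bimodule maps. The exact functor $-\odot W$ acts on the derived category of bimodules. Writing $E=E^q$, we can thus define, for any bimodule $M$,
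\[\theta_{M,W}:E(M)\otimes W\to E(M\odot W),\qquad\xi\otimes w\mapsto(\xi\odot W)\circ\delta_w.\]
This map is natural in $M$ and $W$, and $\theta_{M,k_\varepsilon}=\id$. On $X$ we have
\[\delta_w\circ\lambda_h=(\lambda_{h_{(1)}}\odot W)\circ\delta_{wh_{(2)}},\qquad(\delta_w\odot W')\circ\delta_{w'}=\delta_{w\otimes w'}.\]
Indeed, both sides of the first identity send $a\otimes g$ to $a\otimes h_{(1)}g_{(1)}\otimes wh_{(2)}g_{(2)}$, and both sides of the second send it to $a\otimes g_{(1)}\otimes wg_{(2)}\otimes w'g_{(3)}$. The first identity shows that $\theta_{M,W}$ is $H$-linear. The second shows that
\begin{equation}\label{eq:assoc}
\theta_{M\odot W,W'}\circ(\theta_{M,W}\otimes\id)=\theta_{M,W\otimes W'}.
\end{equation}

\emph{Step 3: $\theta_{M,W}$ is bijective.} The maps $\delta_w$ on $Q_\bullet$ form a chain map lifting $\delta_w$ on $X$. Hence $\theta_{M,W}$ is induced by the map of complexes
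\[\Hom_{A^e}(Q_\bullet,M)\otimes W\to\Hom_{A^e}(Q_\bullet,M\odot W),\qquad f\otimes w\mapsto(f\odot W)\circ\delta_w.\]
Fix $i$ and a basis $e_1,\dots,e_r$ of $D_i$, with coaction $e_j\mapsto\sum_le_l\otimes c_{lj}$. Evaluation on this basis identifies both sides, in degree $i$, with $(M\otimes W)^r$. The map becomes $(z_j)_j\mapsto(\sum_lz_lc_{lj})_j$, where $H$ acts on the factor $W$. It is bijective, because the matrix $(c_{lj})$ has the two-sided inverse $(S(c_{lj}))$.

\emph{Step 4: the Hopf module.} Let $\delta$ be the coaction of $L$, and consider the $H$-linear map
\[\varrho=\theta_{L,H}^{-1}\circ E(\delta):E(L)\to E(L)\otimes H.\]
Using \eqref{eq:assoc} and naturality in $M$ for the first line, and naturality in $W$ for the other two, we find
\begin{align*}
\theta_{L,H\otimes H}\circ(\varrho\otimes\id)\circ\varrho&=E\big((\delta\otimes\id)\circ\delta\big),\\
\theta_{L,H\otimes H}\circ(\id\otimes\Delta)\circ\varrho&=E\big((\id\otimes\Delta)\circ\delta\big),\\
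(\id\otimes\varepsilon)\circ\varrho&=E\big((\id\otimes\varepsilon)\circ\delta\big)=\id.
\end{align*}
So $\varrho$ is a coaction, and $E(L)$ is a right-right Hopf module. Such a module is free over $H$ by the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mon}, which holds for any Hopf algebra.
\end{proof}

It follows that $F$ shifts dimensions by a constant.

\begin{prop}\label{prop:shift}
Assume that $X$ is of type $FP$, and put $d=\pdim_{A^e}(X)$. For any bounded complex $V$ of $H$-modules we have
\[\updim_{A^e}F(V)=d+\updim_H(V).\]
If $\pdim_H(V)<\infty$, then $\pdim_{A^e}F(V)=d+\pdim_H(V)$.
\end{prop}

\begin{proof}
Let $L$ be a free bimodule. The $H$-modules $E^q(L)$ vanish for $q>d$ and are free by Proposition \ref{prop:hopfmod}. Lifting their bases to cocycles gives a quasi-isomorphism
\begin{equation}\label{eq:formal}
\bigoplus_{q=0}^dE^q(L)[-q]\longrightarrow\CC(L).
\end{equation}
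By \eqref{eq:adj} we obtain
\begin{equation}\label{eq:split}
\ext^n_{A^e}(F(V),L)\simeq\bigoplus_{q=0}^d\ext_H^{n-q}(V,E^q(L)).
\end{equation}
Since the $E^q(L)$ are free, this gives $\updim_{A^e}F(V)\leq d+\updim_H(V)$.

Conversely, suppose that $\ext^p_H(V,H^{(I)})\neq0$ for some set $I$, and take $L=(A^e)^{(I)}$. The free module $E^d(A^e)$ is nonzero by \eqref{eq:top}. So $H^{(I)}$ is a direct summand of $E^d(A^e)^{(I)}\simeq E^d(L)$, and \eqref{eq:split} shows that $\ext^{p+d}_{A^e}(F(V),L)\neq0$. This proves the first formula.

The functor $F$ sends a projective $H$-module to a direct summand of a direct sum of copies of $X$, hence to a bimodule of projective dimension at most $d$. As $F$ is exact, $\pdim_H(V)<\infty$ implies $\pdim_{A^e}F(V)<\infty$. The second formula now follows from the first and Lemma \ref{lem:free}.
\end{proof}

The bimodule $A=F(k_\varepsilon)$ can have finite projective dimension although $k_\varepsilon$ does not. To get a formula that is always valid, we replace $k_\varepsilon$ by $\CC(A)$.

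\begin{prop}\label{prop:cd}
Assume that $X$ is of type $FP$, and put $d=\pdim_{A^e}(X)$. Then
\[\cd(A)=d+\pdim_H\CC(A).\]
If $\pdim_H\CC(A)$ is finite, it equals $\ucd(H)$. If $\cd(H)$ is finite, then $\pdim_H\CC(A)=\cd(H)$.
\end{prop}

\begin{proof}
By \eqref{eq:formal}, we have $\pdim_H\CC(P)<\infty$ for every free bimodule $P$, hence for every projective one. By induction on the length of a projective resolution, the same holds for every bimodule of finite projective dimension. So if $\pdim_H\CC(A)=\infty$, then $\cd(A)=\infty$ and the formula holds.

Assume now that $\pdim_H\CC(A)<\infty$. Let $\iota:A\to I^\bullet$ be an injective resolution. The cohomology of $G(I^\bullet)$ vanishes above degree $d$, so the canonical truncation $V=\tau_{\leq d}G(I^\bullet)$ is a quasi-isomorphic subcomplex, concentrated in degrees $0,\dots,d$. By Proposition \ref{prop:shift},
\[\pdim_{A^e}F(V)=d+\pdim_H\CC(A)<\infty.\]
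We show that the left-hand side equals $\cd(A)$.

The map $\iota:F(k_\varepsilon)\to I^\bullet$ corresponds by adjunction to a chain map $\eta:k_\varepsilon\to G(I^\bullet)$. It is recovered as the composite of $F(\eta)$ with the counit $FG(I^\bullet)\to I^\bullet$. Since $\iota$ is a quasi-isomorphism, $A$ is a retract of $FG(I^\bullet)\simeq F(V)$ in the derived category. Hence $\cd(A)\leq\pdim_{A^e}F(V)$.

For the reverse inequality, let $P_\bullet\to A$ be a projective bimodule resolution of length $\cd(A)$, and let $N$ be a bimodule that is free as a left module. The resolution splits as a complex of left modules, so $N\otimes_AP_\bullet$ is a resolution of $N$. Its terms are projective, because $N\otimes_A(A\otimes A)=N\otimes A$ is a free bimodule. Thus $\pdim_{A^e}(N)\leq\cd(A)$. This applies to each $F(V^i)=A\odot V^i$. The complex $F(V)$ is a finite iterated extension of the complexes $F(V^i)[-i]$ with $i\geq0$, whose projective dimensions are at most $\cd(A)-i$. So $\pdim_{A^e}F(V)\leq\cd(A)$, and the formula is proved.

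Finally we apply Proposition \ref{prop:shift} to $k_\varepsilon$. If $\pdim_H\CC(A)$ is finite, so is $\cd(A)$, and Lemma \ref{lem:free} gives $\cd(A)=\updim_{A^e}F(k_\varepsilon)=d+\ucd(H)$. If $\cd(H)=\pdim_H(k_\varepsilon)$ is finite, then $\cd(A)=d+\cd(H)$. Comparing with the formula gives the last two assertions.
\end{proof}

It remains to compare the finiteness conditions on the two sides.

\begin{prop}\label{prop:FPn}
Assume that $X$ is of type $FP_\infty$, and let $0\leq n\leq\infty$. An $H$-module $V$ is of type $FP_n$ if and only if the bimodule $F(V)$ is. In particular, $k_\varepsilon$ is of type $FP_n$ over $H$ if and only if $A$ is of type $FP_n$ over $A^e$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:FP}(i) we may assume that $n$ is finite, and we argue by induction. If $V$ is finitely generated, then $F(V)$ is a quotient of some $X^r$, so it is finitely generated. Conversely, a finite set of generators of $F(V)$ lies in $A\otimes V'$ for some finitely generated submodule $V'\subset V$. Then $A\otimes V'=A\otimes V$, whence $V'=V$. This settles the case $n=0$.

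Let $n\geq1$. Either condition implies that $V$ is finitely generated, so we have exact sequences
\[0\to K\to H^r\to V\to0,\qquad0\to F(K)\to X^r\to F(V)\to0.\]
We conclude by applying Proposition \ref{prop:FP}(ii) to both, and the induction hypothesis to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:base}, the bimodule $X\simeq A\otimes_BA$ is of type $FP$, and $d\leq\cd(B)$ with equality in the faithfully flat case. The rest of (iii) is Proposition \ref{prop:cd}.

The algebra $A$ is homologically smooth if and only if it is of type $FP_\infty$ over $A^e$ and $\cd(A)<\infty$. By Proposition \ref{prop:FPn}, the first condition means that $k_\varepsilon$ is of type $FP_\infty$. By (iii), the second means that $\pdim_H\CC(A)<\infty$. This proves (i).

Both conditions in (ii) imply that $\cd(H)$ is finite. When it is, $\pdim_H\CC(A)$ is finite by (iii). So by (i), $A$ is homologically smooth if and only if $k_\varepsilon$ is of type $FP_\infty$. By Theorem \ref{thm:Hopf} and Proposition \ref{prop:FP}(i), this holds if and only if $H$ is homologically smooth.
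\end{proof}

\begin{rem}
In Theorem \ref{thm:main}, suppose that $S$ is bijective and that $\cd(A)$ is finite. Then $\ucd(H)$ is the Gorenstein global dimension $\mathrm{Ggldim}(H)$. To see this, represent $\CC(A)$ by a bounded complex of projective modules $P^\bullet$. It is exact in negative degrees, so the cokernel of $P^{-1}\to P^0$ has finite projective dimension. This cokernel contains $E^0(A)=G(A)$, in which $\id\otimes\varepsilon$ spans a copy of $k_\varepsilon$. By \cite[Theorem 0.1]{RZ}, applied to $H^{op,cop}$, the existence of such an embedding implies that the Gorenstein projective dimension of $k_\varepsilon$ is finite and equal to $\mathrm{Ggldim}(H)$. A finite Gorenstein projective dimension coincides with $\updim$ by \cite[Theorem 2.20]{Hol}. Hence a faithfully flat $H$-Galois extension with $S$ bijective and with $A$ and $B$ homologically smooth always satisfies
\[\cd(A)=\cd(B)+\mathrm{Ggldim}(H).\]
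\end{rem}

\section{Examples}\label{sec:ex}

We use three standard facts. The coordinate algebra of a smooth affine variety of dimension $c$ is homologically smooth, of cohomological dimension $c$. The global dimension of an algebra is at most its cohomological dimension. Both dimensions are Morita invariant.

\subsection{Extensions that are not flat}

The following construction is suggested by Beilinson's description of sheaves on projective space \cite{Bei}. Let $n\geq2$, and let $Z\subset\PP^{n-1}$ be a closed subscheme such that
\begin{equation}\label{eq:Z}
\Gamma(Z,\OO(-1))=0,\qquad\Gamma(Z,\OO)=k,\qquad x_1,\dots,x_n\text{ is a basis of }\Gamma(Z,\OO(1)),
\end{equation}
where the $x_i$ are the homogeneous coordinates. This holds for $Z=\PP^{n-1}$. It also holds for any conic in $\PP^2$, by the exact sequences $0\to\OO(j-2)\to\OO(j)\to\OO_Z(j)\to0$ and the vanishing of the first cohomology of line bundles on $\PP^2$.

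Let $P\subset\GL_n$ be the stabilizer of the first coordinate line. Put $H=\OO(P)$, and let $t\in H$ be the $(1,1)$ entry, which is group-like. The Hopf algebra $H$ is homologically smooth, with $\cd(H)=n^2-n+1$. The map $\GL_n\to\PP^{n-1}$ given by the first column is a $P$-torsor for right multiplication. Let $Y=\mathrm{Spec}\,R$ be the inverse image of $Z$, and write $x_i\in R$ for the entries of the first column. Then $R$ is an $H$-comodule algebra, with $x_i\mapsto x_i\otimes t$.

In $T=R\otimes R$ we write $x_i$ for $x_i\otimes1$ and $y_i$ for $1\otimes x_i$. The ideal $J$ generated by the elements $x_iy_j-x_jy_i$ defines $Y\times_ZY$ in $Y\times Y$. Since $Y\to Z$ is a $P$-torsor, we have
\begin{gather}
\{r\in R,~r_{(0)}\otimes r_{(1)}=r\otimes t^j\}=\Gamma(Z,\OO(j)),\label{eq:semi}\\
T/J\overset{\sim}{\longrightarrow}R\otimes H,\qquad r\otimes r'\mapsto rr'_{(0)}\otimes r'_{(1)}.\label{eq:torsor}
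\end{gather}
Let $A=M_2(R)$, with matrix units $e_{ij}$ and $e_i=e_{ii}$. Since $H$ is commutative, $A$ is an $H$-comodule algebra for
\[re_{ij}\longmapsto r_{(0)}e_{ij}\otimes r_{(1)}t^{i-j}.\]
By \eqref{eq:Z} and \eqref{eq:semi}, its subalgebra of coinvariants is
\[B=\begin{pmatrix}k&V\\0&k\end{pmatrix},\qquad V=kx_1\oplus\dots\oplus kx_n.\]

\begin{prop}\label{prop:kronecker}
The algebra $B$ is homologically smooth with $\cd(B)=1$, and $B\subset A$ is an $H$-Galois extension. Moreover $A$ is flat neither as a left nor as a right $B$-module.
\end{prop}

\begin{proof}
The algebra $B$ is the path algebra of the quiver with two vertices and $n$ parallel arrows. It is not semisimple, and it has the projective bimodule resolution
\[0\to Be_1\otimes V\otimes e_2B\to(Be_1\otimes e_1B)\oplus(Be_2\otimes e_2B)\to B\to0,\]
in which $e_1\otimes v\otimes e_2\mapsto(e_1\otimes ve_{12},-ve_{12}\otimes e_2)$. This proves the first assertion.

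To this resolution we apply $A\otimes_B-\otimes_BA$, and then the Morita equivalence $M\mapsto e_1Me_1$ from $A$-bimodules to $T$-modules. The result is the complex
\begin{equation}\label{eq:complex}
T^n\longrightarrow Tu_1\oplus Tu_2,\qquad(z_i)_i\longmapsto\sum_iz_i(y_iu_1-x_iu_2),
\end{equation}
where $u_j=e_{1j}\otimes e_{j1}$. Its cokernel is $e_1(A\otimes_BA)e_1$, and its kernel is $e_1\tor_1^B(A,A)e_1$.

The $x_i$ form a column of an invertible matrix, so $\sum_ia_ix_i=1$ for some $a_i\in T$. Put $s=\sum_ia_iy_i$. In the cokernel we have $u_2=su_1$, so the cokernel is generated by $u_1$, with relations $(y_i-sx_i)u_1=0$. The elements $y_i-sx_i$ generate $J$, since
\[y_i-sx_i=\sum_ja_j(x_jy_i-x_iy_j),\qquad x_iy_j-x_jy_i=x_i(y_j-sx_j)-x_j(y_i-sx_i).\]
Hence $e_1(A\otimes_BA)e_1\simeq T/J$. As $e_1$ is coinvariant, we also have $e_1Xe_1\simeq R\otimes H$, and the map induced by $\beta$ is \eqref{eq:torsor}. So the bimodule map $\beta$ is bijective.

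Finally, $Ve_{12}$ is an ideal of $B$, and $Ve_{12}\otimes_BA\simeq V\otimes e_2A$. The multiplication map from this space to $A$ kills the nonzero element $x_1\otimes x_2e_2-x_2\otimes x_1e_2$. So $A$ is not flat as a left $B$-module. The same argument with $A\otimes_BVe_{12}\simeq Ae_1\otimes V$ treats the other side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Take $n=3$ and let $Z$ be the conic $x_1x_2=0$. Then $R=\OO(\GL_3)/(x_1x_2)$. This ring is not regular at any point with $x_1=x_2=0$, so it has infinite global dimension. Hence so does $A=M_2(R)$, and $\cd(A)=\infty$.
\end{proof}

\begin{ex}\label{ex:P1}
Take $Z=\PP^{n-1}$, so that $A=M_2(\OO(\GL_n))$. For $n=2$, the map \eqref{eq:complex} has determinant $\pm(x_1y_2-x_2y_1)\neq0$ over the domain $T$, so it is injective. The extension is then $\tor$-independent, and Theorem \ref{thm:main} applies although $A$ is flat on neither side.

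For general $n$, the three algebras are homologically smooth, and
\[\cd(A)=n^2=\cd(B)+\cd(H)+(n-2).\]
So without the $\tor$ condition, the inequality $\cd(A)\leq\cd(B)+\cd(H)$ can fail by any finite amount.
\end{ex}

\subsection{A flat extension for which additivity fails}

For a commutative algebra $R$ and an $R$-module $N$, viewed as a symmetric bimodule, put
\[\Lambda(R,N)=\begin{pmatrix}R&N\\0&R\end{pmatrix}.\]

\begin{lem}\label{lem:triangular}
Let $R$ be the coordinate algebra of a smooth affine variety of dimension $c$. Let $N$ be a nonzero finitely generated $R$-module, and put $p=\pdim_{R^e}(N)$. Then $\Lambda=\Lambda(R,N)$ is homologically smooth and $\cd(\Lambda)\leq\max(c,p+1)$. If $p>c$, then $\cd(\Lambda)=p+1$.
\end{lem}

\begin{proof}
Let $e_1,e_2$ be the diagonal idempotents. Both $e_1\Lambda$ and $\Lambda e_2$ are two-sided ideals, and there is an exact sequence of $\Lambda$-bimodules
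\begin{equation}\label{eq:MV}
0\to N\to e_1\Lambda\oplus\Lambda e_2\to\Lambda\to0.
\end{equation}
The functors $\Phi_{ij}=\Lambda e_i\otimes_R-\otimes_Re_j\Lambda$, from $R$-bimodules to $\Lambda$-bimodules, preserve finitely generated projective objects. Note that $\Lambda e_1\simeq R\simeq e_2\Lambda$.

A projective bimodule resolution of $R$ splits on each side, so it stays exact under $\Phi_{11}$ and $\Phi_{22}$. Hence $e_1\Lambda=\Phi_{11}(R)$ and $\Lambda e_2=\Phi_{22}(R)$ are of type $FP$, of projective dimension at most $c$.

The module $N$ is of type $FP$ over the regular algebra $R^e$. The functor $\Phi_{12}$ is restriction along a surjection $\Lambda^e\to R^e$, so it is exact and fully faithful. As it also preserves projective objects, it preserves $\ext$ spaces. Therefore $N=\Phi_{12}(N)$ is of type $FP$ over $\Lambda^e$, of projective dimension exactly $p$. All the assertions now follow from \eqref{eq:MV}.
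\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $R_0=k[x_1,x_2,x_3]$, embedded in $R_1=\OO(\GL_3)$ by means of the first column. Let $Q\subset\GL_3$ be the stabilizer of the first basis vector. Then $H=\OO(Q)$ is homologically smooth with $\cd(H)=6$.

The first column makes $\GL_3$ a $Q$-torsor over the open subset $U=\mathbb A^3\setminus\{0\}$ of $\mathrm{Spec}\,R_0$. Consequently $R_1$ is flat over $R_0$, the canonical map $R_1\otimes_{R_0}R_1\to R_1\otimes H$ is bijective, and
\[(M\otimes_{R_0}R_1)^{\mathrm{co}H}=\Gamma(U,\widetilde M)\]
for any $R_0$-module $M$ with associated sheaf $\widetilde M$. Define $N$ by the exact sequence
\begin{equation}\label{eq:N}
0\longrightarrow R_0\xrightarrow{(x_1,x_2,x_3)}R_0^3\longrightarrow N\longrightarrow0.
\end{equation}
Since $\Gamma(U,\OO)=R_0$ and $\mathrm H^1(U,\OO)=0$, we have $\Gamma(U,\widetilde N)=N$. Put
\[B=\Lambda(R_0,N),\qquad A=B\otimes_{R_0}R_1=\Lambda(R_1,N\otimes_{R_0}R_1),\]
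with $H$ coacting on the factor $R_1$. Then $A^{\mathrm{co}H}=B$, and $A$ is flat over $B$ on both sides. The map $\beta$ is obtained by applying $B\otimes_{R_0}-$ to the canonical map of $R_1$, so the extension is $H$-Galois.

By \eqref{eq:N}, we have $\pdim_{R_0^e}(N)\leq4$, and $N$ has depth $2$ at the origin. The Auslander-Buchsbaum formula over $R_0^e$, a polynomial algebra in six variables, then gives $\pdim_{R_0^e}(N)=4$. By Lemma \ref{lem:triangular}, $B$ is homologically smooth and $\cd(B)=5$.

The $x_i$ generate the unit ideal of $R_1$, so \eqref{eq:N} splits after tensoring with $R_1$. Thus $N\otimes_{R_0}R_1$ is a direct summand of $R_1^3$, and its projective dimension over $R_1^e$ is at most $9$. By Lemma \ref{lem:triangular} again,
\[\cd(A)\leq10<11=\cd(B)+\cd(H).\qedhere\]
\end{proof}

\subsection{Further examples}

\begin{ex}
Homologically smooth Hopf algebras need not have a bijective antipode. Let $n\geq2$ and let $H$ be the free Hopf algebra on the $n\times n$ matrix coalgebra, whose antipode is not bijective \cite{Tak}. As an algebra, $H$ is generated by the entries of $n\times n$ matrices $u^{(r)}$, $r\geq0$, with the relations saying that the transpose of $u^{(r+1)}$ is the inverse of $u^{(r)}$.

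Derivations from $H$ to a bimodule $M$ correspond to algebra sections of the square-zero extension $H\oplus M\to H$. Any lift of an invertible matrix along this extension is invertible, so each lift of $u^{(0)}$ extends to a unique section. Hence $\mathrm{Der}(H,M)\simeq M^{n^2}$, naturally in $M$. The kernel of the multiplication $H\otimes H\to H$ represents this functor, so it is a free bimodule of rank $n^2$, and $H$ is homologically smooth.

A smash product $B\#H$ is an $H$-Galois extension of $B$ that is free as a left $B$-module. By Theorem \ref{thm:main}, it is homologically smooth whenever $B$ is.
\end{ex}

\begin{ex}\label{ex:charp}
Let $k$ have characteristic $p>0$, and let $H$ be the group algebra of $\mathbb Z/p\mathbb Z$. Then $\cd(H)=\infty$ and $\ucd(H)=0$. Let $B=k[z^{\pm p}]$. The algebra $A=k[z^{\pm1}]$, graded by the degree modulo $p$, is a free $H$-Galois extension of $B$. It is homologically smooth, with $\cd(A)=1=\cd(B)+\ucd(H)$. The algebra $B\otimes H$ is also a free $H$-Galois extension of $B$, but it has infinite global dimension. So the finiteness of $\cd(H)$ is needed in Theorem \ref{thm:main}(ii), and the condition on $\CC(A)$ in Theorem \ref{thm:main}(i) cannot be replaced by any condition on $B$ and $H$ alone.
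\end{ex}

\end{document}
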